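# Replication of Chaos beyond the Threshold of Stability

Claude

*Autonomous unpublished manuscript*

**Abstract**

Akhmet and Fen proved that the chaos of a generator is replicated by a unidirectionally coupled system if that system is a uniform contraction and the coupling obeys a lower Lipschitz bound. We remove both requirements for typical replicators driven by a horseshoe. Let $\mu$ be the rate of hyperbolicity of the horseshoe, and let $a$ and $b$ bound the rates of contraction and expansion of a dissipative replicator. If $1/a+1/b>1/\mu$, then in every dimension and for every $1\le r\le\infty$, an open and dense set of $C^r$ replicators carries a hyperbolic, topologically conjugate copy of a sub-horseshoe. The outputs are chaotic in the senses of Devaney and Li–Yorke. In particular, the condition $NL_3<\omega$ of Akhmet and Fen is relaxed, generically, to $NL_3<\omega+\mu$. If $a,b\le\mu$, the copy retains almost all the entropy of the horseshoe. A second theorem replicates Devaney chaos of an arbitrary generator under a hypothesis on periodic inputs alone.

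*Keywords:* Replication of chaos, Unidirectional coupling, Horseshoe, Hyperbolic invariant graph, Devaney chaos, Li–Yorke chaos, Genericity

**A replicator need not be stable in order to copy chaos. Typically it is enough that it is dissipative and expands more slowly than the generator.**

## 1 Introduction

A chaotic signal fed into a second system may or may not survive in the output. Akhmet and Fen [1, 2] gave conditions under which it does. They drive the *replicator* $y'=Ay+g(x,y)$ by the bounded solutions of a time-periodic *generator*. Here $\|e^{At}\|\le Ne^{-\omega t}$ for $t\ge0$, and $g$ is bounded, with Lipschitz constant $L_3$ in $y$. Their principal assumptions are

$$NL_3<\omega,\qquad \|g(x_1,y)-g(x_2,y)\|\ge L_1\|x_1-x_2\|. \tag{1.1}$$

They conclude that the bounded responses inherit Devaney chaos, Li–Yorke chaos and period-doubling cascades. The first inequality gives each input exactly one bounded response. The second, imposed on an open region, forces the dimension of the replicator to be at least that of the generator. Replicators with zero or positive eigenvalues are studied in [1] by simulation and left as an open problem.

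Several results reach beyond uniform contraction. Stark [3] treats invariant graphs with negative conditional exponents, and [4] concerns weakly forced stable limit cycles. Díaz and Matias [5] construct attracting graphs for step skew products in which some input shrinks the whole fiber to a point. Kleptsyn and Volk [6] describe generic skew products with interval fibers, where the order of the line is available. Fen [7] proves sensitivity and the existence of periodic responses for unsynchronized Lorenz systems, but not transitivity or density of periodic motions.

The difficulty lies in neutral directions. When no Lyapunov exponent vanishes, Katok's theorem [8] produces horseshoes from entropy. Otherwise one has to perturb. Crovisier's theorem on the birth of horseshoes [9] is confined to the $C^1$ topology, and the $C^r$ closing lemma of Gan and Shi [10] allows one central direction. Both perturb the whole system, so they do not preserve unidirectional coupling.

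Our main result, Theorem 5.1, allows any number of neutral and expanding directions and any degree of smoothness, and it perturbs only the replicator. The replicator may be scalar, and it may have chaotic dynamics of its own. In return we assume a horseshoe in the generator and an inequality between rates, and we obtain the conclusion for an open and dense set. We know of no published result of this kind for replicators of arbitrary dimension. Theorem 5.2 is an elementary complement that needs neither a horseshoe nor a perturbation.

The proof of Theorem 5.1 runs as follows. Brouwer's theorem gives a periodic response to each of exponentially many periodic inputs. We insert finitely many markers into the inputs and apply a small affine map to the response at each marker. A random linear part makes any one response hyperbolic, but it also displaces that response. A counting argument shows that a single perturbation nevertheless serves a fraction of the inputs that is only polynomially small. Exponentially many of the resulting responses almost meet, and they can be concatenated in any order.

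Three devices are borrowed. The counting is a discrete form of the projection argument of Marstrand and Kaufman [11]. The rescaling along an orbit follows Liao's shadowing method, as developed by Gan [12]. The treatment of the coupling follows the generic observability theorem of Aeyels [13].

## 2 Preliminaries

We consider the generator and the replicator

$$x'=F(t,x),\qquad x\in\mathbb R^m, \tag{2.1}$$

$$y'=G(t,x,y),\qquad y\in\mathbb R^n. \tag{2.2}$$

Fix $1\le r\le\infty$. Let $\Sigma=\{1,\dots,q\}^{\mathbb Z}$, $q\ge2$, with the shift $\sigma$, and let $D\subset\mathbb R^n$ be a closed Euclidean ball centered at the origin. We use three conditions.

**(C1)** $F$ is of class $C^r$, 1-periodic in $t$, and globally Lipschitz in $x$.

**(C2)** There are solutions $x_\xi$, $\xi\in\Sigma$, of (2.1) and numbers $C_0,\mu>0$ such that $x_{\sigma\xi}(t)=x_\xi(t+1)$, the map $\xi\mapsto x_\xi(0)$ is one-to-one, and
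$$\|x_\xi(0)-x_{\xi'}(0)\|\le C_0e^{-\mu j}\quad\text{whenever }\xi_i=\xi_i'\text{ for }|i|<j.$$

**(C3)** $G$ is of class $C^r$, 1-periodic in $t$, and $\langle G(t,x_\xi(t),y),y\rangle<0$ for all $t$, all $\xi$ and all $y\in\partial D$.

**Remark 2.1.** By Smale's theorem [14], (C2) holds whenever the generator has a transverse homoclinic solution, once a suitable multiple of its period is taken as the unit of time. The $C^r$ replicators of [1] satisfy (C3) for a large ball, in the Euclidean norm given by a quadratic Lyapunov function of $A$.

Let $\mathscr D^r$ be the set of maps $G$ satisfying (C3), with the topology of $C^r$ convergence on compact sets. The inequality in (C3) is an open condition. We call $G$ *smooth* if it is $C^\infty$ and vanishes for large $\|x\|+\|y\|$. Smooth maps are dense in $\mathscr D^r$.

Write $f_\xi^j$ for the map $y(0)\mapsto y(j)$ of (2.2) with input $x_\xi$, and put $f_\xi=f_\xi^1$. By (C3), all the sets $f_\xi(D)$ lie in one smaller concentric ball $D'$. If $G$ is smooth, Gronwall's inequality gives a constant $\Gamma$ such that, on $\mathbb R^n$ and for every $\ell\ge1$,

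$$\|D^2f^\ell_\xi\|\le e^{\Gamma\ell},\qquad \|f^\ell_\xi-f^\ell_{\xi'}\|+\|Df^\ell_\xi-Df^\ell_{\xi'}\|\le e^{\Gamma\ell-\mu j} \tag{2.3}$$

whenever $\xi_i=\xi_i'$ for $|i|<j$.

The continuous functions
$$\alpha_j(\xi)=\max_{y\in D}\log\|Df^j_\xi(y)^{-1}\|,\qquad \beta_j(\xi)=\max_{y\in D}\log\|Df^j_\xi(y)\|$$
form subadditive sequences over $\sigma$. For an ergodic measure $\nu$ on $\Sigma$, with entropy $h(\nu)$, define the rates of contraction and expansion
$$a_\nu(G)=\inf_j\frac1j\int\alpha_j\,d\nu,\qquad b_\nu(G)=\inf_j\frac1j\int\beta_j\,d\nu .$$
These infima are also limits, and they are upper semicontinuous in $G$. Hence, for $a,b>0$, the set
$$\mathscr D^r(\nu,a,b)=\{G\in\mathscr D^r:\ a_\nu(G)<a,\ b_\nu(G)<b\}$$
is open.

**Lemma 2.1.** *Let $G\in\mathscr D^r(\nu,a,b)$ and $\epsilon>0$. There are $a'\in(0,a)$ and $b'\in(0,b)$ with the following property. For every large $k$ there is a set $\mathcal U$ of at least $\max\{2,e^{(h(\nu)-\epsilon)k}\}$ words of length $k$, each ending in $21$ or $22$, such that $\alpha_k(\xi)\le a'k$ and $\beta_k(\xi)\le b'k$ whenever $\xi_0\dots\xi_{k-1}\in\mathcal U$.*

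**Proof.** Choose $j,a',b'$ with $j^{-1}\int\alpha_j\,d\nu<a'$ and $j^{-1}\int\beta_j\,d\nu<b'$. Subadditivity gives
$$\beta_k(\xi)\le\frac1j\sum_{i=0}^{k-1}\beta_j(\sigma^i\xi)+O(1),$$
and the same holds for $\alpha_k$. By uniform continuity, the right side changes by $o(k)$ if $\xi$ is altered outside the positions $0,\dots,k-3$.

By Birkhoff's theorem, for large $k$ there is therefore a set of measure at least $1/2$ whose sequences satisfy both bounds after every such alteration. By the Shannon–McMillan–Breiman theorem, these sequences begin with at least $e^{(h(\nu)-\epsilon)k}$ distinct words of length $k-2$. Append $21$ and $22$ to each of these words. $\square$

## 3 Description of chaotic sets of functions

We recall the definitions of [1]. A collection of functions is *Devaney chaotic* if it has three properties.

- There are $\epsilon_0,\Delta>0$ such that every member comes arbitrarily close, at some moment, to another member from which it later stays $\epsilon_0$ apart for a time $\Delta$.
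- The shifts of one member approximate every member on arbitrarily long intervals.
- A countable set of periodic members approximates every member on arbitrarily long intervals.

Two functions are *proximal* if they are arbitrarily close on infinitely many disjoint intervals of any prescribed length. They are *frequently separated* if they are a fixed distance apart on infinitely many disjoint intervals of a fixed length.

A collection is *Li–Yorke chaotic* if it has members of period $kT_0$ for some $T_0$ and all $k$, and it contains an uncountable set of nonperiodic functions that are pairwise proximal, pairwise frequently separated, and frequently separated from every periodic member.

Let $W$ be a set of at least two words of the same length $p$. Denote by $\Sigma_W$ the set of $\xi\in\Sigma$ such that $\xi_{jp}\dots\xi_{jp+p-1}\in W$ for all $j$.

**Definition 3.1.** A *copy over $W$* is a continuous map $\phi:\Sigma_W\to D$ with $\phi(\sigma^p\xi)=f^p_\xi(\phi(\xi))$. Its *entropy* is $p^{-1}\log\#W$.

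A copy determines the solutions $y_\xi$ with input $x_\xi$ and $y_\xi(0)=\phi(\xi)$. They stay in $D$ for all time and satisfy $y_{\sigma^p\xi}(t)=y_\xi(t+p)$. We give $\mathscr A_y=\{y_\xi:\xi\in\Sigma_W\}$ the topology of uniform convergence on bounded intervals.

**Definition 3.2.** The replicator is *separating* if, whenever $\xi_0\ne\xi'_0$, no function $[0,1]\to D$ solves (2.2) for both inputs $x_\xi$ and $x_{\xi'}$.

The second inequality in (1.1) implies this property.

**Lemma 3.1.** *If a separating replicator has a copy over $W$, then $\xi\mapsto y_\xi$ conjugates $\sigma^p$ on $\Sigma_W$ to the shift by $p$ on $\mathscr A_y$. The collection $\mathscr A_y$ is Devaney chaotic and Li–Yorke chaotic.*

**Proof.** The map is continuous. If $\xi_l\neq\xi_l'$, then $y_\xi$ and $y_{\xi'}$ differ on $[l,l+1]$. Thus it is a homeomorphism onto $\mathscr A_y$.

Regard the words of $W$ as letters. By compactness and the uniform bound on $y_\xi'$, there are $\epsilon_0,\Delta>0$ such that sequences with different $j$-th letters give functions more than $\epsilon_0$ apart on a subinterval of $[jp,jp+p]$ of length $\Delta$. By uniform continuity, sequences sharing a sufficiently long run of letters give functions that are as close as we wish on as long an interval as we wish.

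Changing one remote letter now proves sensitivity. A sequence whose right half contains every finite string gives the dense function. Periodic sequences give the dense set of periodic functions, and all the periods $kp$ occur.

For $\chi\in W^{\mathbb N}$, let $\xi^\chi$ have a fixed left half. In its right half write, for $j=1,2,\dots$, all strings of $j$ letters in a fixed order, followed by the first $j$ letters of $\chi$. Two distinct sequences of this kind share arbitrarily long runs and differ infinitely often. Their functions are therefore proximal and frequently separated.

If the right half of $\xi$ contains every string, the shifts of $y_\xi$ by multiples of $p$ are dense in $\mathscr A_y$. Since $\mathscr A_y$ is not a minimal set, $y_\xi$ is not periodic. Consequently no $y_{\xi^\chi}$ is periodic, and the sequence of any periodic member differs from each $\xi^\chi$ in infinitely many letters. This gives the remaining separation. $\square$

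**Lemma 3.2.** *Separating replicators form an open and dense subset of $\mathscr D^r$.*

**Proof.** The set of pairs with $\xi_0\ne\xi_0'$ is compact. By the Arzelà–Ascoli theorem, a limit of nonseparating replicators is nonseparating. This proves openness.

Let $G$ be smooth. Choose $J$ with $Jn>2m+n$, distinct points $t_1,\dots,t_J\in(0,1)$, and smooth functions $\chi_j$ supported in $(0,1)$ with $\chi_j(t_l)=\delta_{jl}$. For $n\times m$ matrices $\Theta_j$, put $\psi(t,x)=\sum_j\chi_j(t)\Theta_jx$, extended periodically in $t$, and
$$\widetilde G(t,x,y)=G(t,x,y-\psi)+\partial_t\psi+(D_x\psi)F .$$
The solutions for $\widetilde G$ are $y(t)+\psi(t,x(t))$, where $y$ is a solution for $G$. Moreover, $\widetilde G\to G$ in $C^r$ as $\Theta\to0$.

Suppose that distinct solutions $x,\bar x$ of (2.1) have a common response for $\widetilde G$ on $[0,1]$, with initial value $y_0$. Let $y,\bar y$ be their responses for $G$ starting at $y_0$. Then
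$$y(t_j)-\bar y(t_j)+\Theta_j\big(x(t_j)-\bar x(t_j)\big)=0,\qquad j=1,\dots,J.$$
These $Jn$ equations are $C^1$ in $(\Theta,x(0),\bar x(0),y_0)$. They have full rank in $\Theta$, because $x(t_j)\ne\bar x(t_j)$. Their solution set is a manifold of dimension $\dim\Theta+2m+n-Jn<\dim\Theta$, so its projection to the space of $\Theta$ has measure zero. Thus almost every small $\Theta$ gives a separating replicator. $\square$

## 4 Hyperbolic copies

We use hyperbolicity in its operator form.

**Definition 4.1.** A copy $\phi$ over $W$ is *hyperbolic* if the operator
$$v(\xi)\longmapsto v(\sigma^p\xi)-Df^p_\xi(\phi(\xi))\,v(\xi)$$
is invertible on $C(\Sigma_W,\mathbb R^n)$.

**Lemma 4.1.** *The replicators with a hyperbolic copy over a given $W$ form an open subset of $\mathscr D^r$.*

**Proof.** A copy takes its values in $D'$. It is a zero of the map $\phi\mapsto\phi\circ\sigma^p-f^p_\xi(\phi)$, whose derivative is the operator above. This map and its derivative depend continuously on $(G,\phi)$. The implicit function theorem gives a nearby zero for every nearby $G$, and the derivative there remains invertible. $\square$

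Fix $K\ge1$ and $0<\eta\le1/(2n)$. Let $\mathscr R$ be the set of tuples $R=(R_0,\dots,R_{K-1})$ of $n\times n$ matrices with entries in $[-\eta,\eta]$. Let $\mathbb P$ be normalized Lebesgue measure on $\mathscr R$. Put $Q_i=I+R_i$, so that $\|Q_i^{\pm1}\|\le2$.

For invertible matrices $A_0,\dots,A_{K-1}$, write the singular value decompositions
$$A_i=O_i\operatorname{diag}(\lambda_{i,1},\dots,\lambda_{i,n})O_i',\qquad \lambda_{i,1}\ge\dots\ge\lambda_{i,n},$$
and put $\tau_l=\prod_i\lambda_{i,l}$. The constants in the next two lemmas do not depend on the $A_i$. This is essential, since these matrices will be derivatives over very long times.

**Lemma 4.2.** *There is $\delta=\delta(n,K,\eta)>0$ such that, with probability at least $1/2$,*
$$\big|\det(\zeta I-Q_{K-1}A_{K-1}\cdots Q_0A_0)\big|\ge\delta\prod_{l=1}^n\max\{1,\tau_l\}\quad\text{for all }\zeta\in\mathbb C,\ |\zeta|=1. \tag{4.1}$$

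**Proof.** Consider the finite-dimensional space of real polynomials $\Psi(\zeta,Q)$ of degree at most $nK$ that satisfy
$$\Psi(\lambda\zeta,\lambda Q_0,Q_1,\dots,Q_{K-1})=\lambda^n\Psi(\zeta,Q).$$
Norm this space by the maximum of $|\Psi|$ over $|\zeta|=1$ and $\|Q_i\|\le1$. The determinant in (4.1) belongs to it.

Take $Q_i=(O_{i+1}')^{-1}O_i^{-1}$, with indices modulo $K$. The product in (4.1) is then conjugate to $\operatorname{diag}(\tau_l)$, and at $\zeta=-1$ the determinant has modulus $\prod_l(1+\tau_l)$. Its norm is therefore at least $\prod_l\max\{1,\tau_l\}$.

Put $m_\Psi(R)=\min_{|\zeta|=1}|\Psi(\zeta,Q)|$. It remains to find $\delta$ such that $\mathbb P(m_\Psi\ge\delta)\ge1/2$ for every $\Psi$ of norm one.

For such a $\Psi$, the polynomial $\Psi(\cdot,Q)$ is nonzero for almost every $Q$. Replacing $Q_0$ by $\lambda Q_0$ multiplies its roots by $\lambda$, so only finitely many $\lambda>0$ put a root on the unit circle. Fubini's theorem in polar coordinates gives $m_\Psi>0$ almost everywhere.

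If no $\delta$ existed, there would be $\Psi_j$ of norm one with $\mathbb P(m_{\Psi_j}<1/j)>1/2$. A subsequence converges to some $\Psi$ of norm one, and along it $m_{\Psi_j}\to m_\Psi$ uniformly. Then $\mathbb P(m_\Psi=0)\ge1/2$, a contradiction. $\square$

**Lemma 4.3.** *Suppose that all $\lambda_{i,l}$ lie in $[e^{-a\ell},e^{b\ell}]$, where $a,b,\ell>0$, and that (4.1) holds. There are numbers $\gamma_i\in[-a\ell,b\ell]$ with $\sum_i\gamma_i=0$, and invertible matrices $P_i$ with $\|P_i\|\le1$, having the following properties.*

*The matrices $M_i=P_iQ_i^{-1}$ and $M_i'=e^{-\gamma_i}P_iA_i$ have norm at most $2$. For any $W$, the operator*
$$(\mathcal Tv)_i=M_iv_{i+1}-M_i'v_i,\qquad 0\le i<K,\qquad v_K:=v_0\circ\sigma^p, \tag{4.2}$$
*is invertible on $C(\Sigma_W,(\mathbb R^n)^K)$, normed by $\sup_\xi\max_i\|v_i(\xi)\|$, and $\|\mathcal T^{-1}\|\le C_1(n,K,\eta)$. The same is true after any cyclic renumbering of the indices.*

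**Proof.** Set $\lambda_{i,0}=e^{b\ell}$ and $\lambda_{i,n+1}=e^{-a\ell}$. Then $\tau_0>1>\tau_{n+1}$, so $\tau_{l_0}\ge1\ge\tau_{l_0+1}$ for some $l_0\in\{0,\dots,n\}$. By the intermediate value theorem, there are $\gamma_i\in[\log\lambda_{i,l_0+1},\log\lambda_{i,l_0}]$ with sum zero. Define
$$P_i=\operatorname{diag}\big(\min\{1,e^{\gamma_i}/\lambda_{i,l}\}\big)_{l=1}^n\,O_i^{-1}.$$
The bounds on the norms are immediate, and
$$\prod_i|\det P_i|=\prod_{1\le l\le l_0}\tau_l^{-1}=\prod_{l=1}^n\max\{1,\tau_l\}^{-1}.$$

Write $\mathcal T=\mathcal T_0+\mathcal T_1\mathcal S$, where $\mathcal Sv=v\circ\sigma^p$ and $\mathcal T_0,\mathcal T_1$ are constant matrices. Since $(\mathcal Tv)_i=M_i(v_{i+1}-e^{-\gamma_i}Q_iA_iv_i)$, block elimination gives, for $|\zeta|=1$,
$$|\det(\mathcal T_0+\zeta\mathcal T_1)|=\prod_i|\det M_i|\cdot\big|\det(\zeta I-Q_{K-1}A_{K-1}\cdots Q_0A_0)\big|\ge2^{-nK}\delta .$$
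The entries of $\mathcal T_0$ and $\mathcal T_1$ are bounded by 2. By Cramer's rule, $(\mathcal T_0+\zeta\mathcal T_1)^{-1}$ and its first two derivatives along the unit circle are bounded in terms of $n,K,\delta$. Its Fourier coefficients $E_j$, which are real, therefore satisfy $\sum_j\|E_j\|\le C_1$.

The isometry $\mathcal S$ commutes with constant matrices, so $\sum_jE_j\mathcal S^j$ is the inverse of $\mathcal T$. Finally, (4.1) is invariant under cyclic renumbering. $\square$

## 5 Replication of chaos

### 5.1 Perturbations at markers

For a parameter $\theta=(R_i,e_i)_{0\le i<K}$ with $e_i\in\mathbb R^n$, put $H_i(y)=Q_iy+e_i$.

**Lemma 5.1.** *Let $G$ be smooth, and let $\mathcal C_0,\dots,\mathcal C_{K-1}$ be disjoint cylinders in $\Sigma$. For small $\theta$ there is a replicator $G_\theta$ whose period map is $H_i\circ f_\xi$ for $\xi\in\mathcal C_i$, and $f_\xi$ for all other $\xi$. Moreover, $G_\theta\to G$ in $C^r$ as $\theta\to0$.*

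**Proof.** By (C2), there are smooth functions $\varrho_i$ on $\mathbb R^m$ such that $\varrho_i(x_\xi(0))$ equals 1 for $\xi\in\mathcal C_i$ and 0 for other $\xi$. Let $V_i$ be the small affine vector field whose time-one map is $H_i$. Let $\chi$ be smooth, supported in $(0,1)$, with integral 1.

For $0\le t\le1$, consider the solution of (2.1) through $(t,x)$. Let $x^0(t,x)$ be its value at time 0, and let $\Phi_{t,x}$ be the map $y(t)\mapsto y(1)$ of (2.2) with this input. Define, and extend periodically,
$$G_\theta=G+\chi(t)\sum_i\varrho_i(x^0(t,x))\,D\Phi_{t,x}(y)^{-1}V_i(\Phi_{t,x}(y)).$$
The added term is $C^r$, and it is linear in the coefficients of the $V_i$. Thus $G_\theta\to G$.

If $y$ solves the new equation with input $x_\xi$, $\xi\in\mathcal C_i$, then $z(t)=\Phi_{t,x_\xi(t)}(y(t))$ satisfies
$$z'=\chi(t)V_i(z),\qquad z(0)=f_\xi(y(0)),\qquad z(1)=y(1).$$
Hence $y(1)=H_i(f_\xi(y(0)))$. For the remaining $\xi$ the added term vanishes on $0\le t\le1$. $\square$

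### 5.2 One perturbation for many responses

For $0<\rho<\eta$, consider the grid $\mathscr G=(\rho\mathbb Z^n\cap[-\eta,\eta]^n)^K$. We write $|\cdot|$ for the maximum norm in $\mathbb R^n$. Sets of parameters are measured by the product of $\mathbb P$ and Lebesgue measure in $e$.

**Lemma 5.2.** *Suppose that to each $u\in\mathscr G$ are assigned points $z_i(u)\in D$ and a closed set $\mathscr R(u)\subset\mathscr R$ of probability at least $1/2$. Put*
$$E_u=\{(R,e):\ R\in\mathscr R(u),\ |R_iz_i(u)+e_i-u_i|\le\rho\text{ for all }i\}.$$
*Then $\bigcup_uE_u$ has measure at least $c\,(\log(1/\rho))^{-K}$, where $c=c(n,K,\eta)>0$. On this union $|e_i|\le C_2\eta$, where $C_2$ depends only on $n$ and $D$.*

**Proof.** The bound on $e_i$ is clear. Put $V=(2\rho)^{nK}$. Each $E_u$ has measure at least $V/2$.

Fix $u,u'$, and write $\Delta u=u_i-u_i'$ and $\Delta z=z_i(u)-z_i(u')$. On $E_u\cap E_{u'}$ we have
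$$|R_i\Delta z-\Delta u|\le2\rho. \tag{5.1}$$
Suppose that $|\Delta u|\ge4\rho$. Since $|R_i\Delta z|\le n\eta|\Delta z|$, inequality (5.1) requires $|\Delta z|\ge|\Delta u|/(2n\eta)$.

Fix all columns of $R_i$ except one that multiplies a coordinate of $\Delta z$ of largest modulus. Then (5.1) confines each entry of that column to an interval of length $4\rho/|\Delta z|$. So (5.1) has probability at most $(4n\rho/|\Delta u|)^n$. The $R_i$ are independent, and therefore
$$\operatorname{meas}(E_u\cap E_{u'})\le V\prod_i\min\Big\{1,\Big(\frac{4n\rho}{|u_i-u_i'|}\Big)^n\Big\}.$$

For given $u_i$, there are $O(j^{n-1})$ points $u_i'$ at distance $j\rho$. Summation over $u'$ gives at most $V(C\log(1/\rho))^K$. By the Cauchy–Schwarz inequality,
$$\operatorname{meas}\bigcup_uE_u\ \ge\ \frac{\big(\sum_u\operatorname{meas}E_u\big)^2}{\sum_{u,u'}\operatorname{meas}(E_u\cap E_{u'})}\ \ge\ \frac{V\,\#\mathscr G}{4\,(C\log(1/\rho))^K}.$$
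Since $\#\mathscr G\ge(\eta/\rho)^{nK}$, the lemma follows. $\square$

### 5.3 Replication of a horseshoe

Assume that
$$\frac1a+\frac1b>\frac1\mu. \tag{5.2}$$
Writing $s_+=\max\{s,0\}$, define
$$\kappa_-=\frac{b(a-\mu)_+}{\mu(a+b)},\qquad \kappa_+=\frac{a(b-\mu)_+}{\mu(a+b)},\qquad \kappa=\kappa_-+\kappa_+ .$$
If $b\le\mu$, then $\kappa<b/\mu$, and symmetrically for $a$. If $a,b\ge\mu$, then $\kappa=2ab/(\mu(a+b))-1$. Thus (5.2) gives $\kappa<1$ in all cases.

For $0\le t\le1$ we also have
$$\min\{at,\,b(1-t)\}\le\mu\min\{t+\kappa_-,\ 1-t+\kappa_+\}. \tag{5.3}$$
Indeed, it suffices to check each of the two bounds at $t=0$, $t=1$ and the corner $t=b/(a+b)$.

**Theorem 5.1.** *Assume (C1), (C2) and (5.2). Let $\nu$ be an ergodic measure on $\Sigma$, let $\epsilon>0$, and let $\mathsf w$ be a finite word. The replicators with the following properties form an open and dense subset of $\mathscr D^r(\nu,a,b)$:*

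1. *the replicator is separating;*
2. *it has a hyperbolic copy of entropy greater than $(1-\kappa)h(\nu)-\epsilon$, over a set $W$ all of whose words contain $\mathsf w$.*

*For each of them, the collection $\mathscr A_y$ of outputs is conjugate to the full shift on $W$ and is Devaney and Li–Yorke chaotic.*

The word $\mathsf w$ lets us require that every input of the copy passes within a prescribed distance of every point of the horseshoe.

**Proof.** By Lemmas 3.1, 3.2 and 4.1, we need only show that property 2 is dense. Let $G$ be smooth, and let $\mathscr V\subset\mathscr D^r(\nu,a,b)$ be a neighborhood of it. Take $\Gamma\ge\max\{a,b\}$ satisfying (2.3).

*Step 1. Choice of constants and words.* By Lemma 2.1, choose $k$ greater than the length of $\mathsf w$ and a set $\mathcal U$ of $d\ge2$ words such that
$$(1-\kappa)\frac{\log d}{k}>h_0:=\max\{0,\ (1-\kappa)h(\nu)-\epsilon\}.$$
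Put $J_\pm=\lceil\kappa_\pm K+6\Gamma/\mu\rceil$, and fix $K$ so large that
$$\Big(1-\frac{J_-+J_+}{K}\Big)\frac{\log d}{k}-\frac{5n\Gamma}{K}>h_0. \tag{5.4}$$
In particular, $J_-+J_+<K$.

For $0\le i<K$, define the *marker* $\mathsf m_i=2\,\mathsf w\,2^{K-i}\,1^{k+i}\,2$, where powers denote repetition. All markers have the same length. Apply Lemma 5.1 to the disjoint cylinders
$$\mathcal C_i=\{\xi:\ \xi_{-k-i-1}\dots\xi_0=2\,1^{k+i}\,2\}.$$
Fix $\eta\le1/(2n)$ so small that $G_\theta\in\mathscr V$ throughout the box $R\in\mathscr R$, $|e_i|\le C_2\eta$. Require also that $D'+[-\eta,\eta]^n$ lies in a closed ball $D''\subset\operatorname{int}D$.

The only remaining parameter is a large integer $s$. Constants $c,C>0$ below do not depend on it.

A *block of type $i$* consists of $s$ words from $\mathcal U$ followed by $\mathsf m_i$. Its length is $\ell=sk+O(1)$. Let $\mathcal W$ be the set of all words formed by blocks of types $0,\dots,K-1$, in this order. There are $d^{sK}$ of them, and their length is $p=K\ell$. Put
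$$\Lambda=e^{\Gamma\ell},\qquad \rho=\Lambda^{-K-5}.$$

In any concatenation of blocks, the only runs of at least $k$ symbols 1 are those displayed in the markers. Hence $\mathcal C_i$ is visited exactly at the last position of each block of type $i$. If such a block starts at position 0 of $\xi$, the map over that block for $G_\theta$ is $H_i\circ f_\xi^\ell$.

By Lemma 2.1 and subadditivity, for large $s$ the singular values of $Df_\xi^\ell$ on $D$ lie in $[e^{-a\ell},e^{b\ell}]$ for all these $\xi$.

*Step 2. Periodic responses.* For $w\in\mathcal W$, let $w^\infty$ be the periodic sequence with $w$ starting at position 0. Put $B_i^w=f^\ell_{\sigma^{i\ell}w^\infty}$.

For each $u\in\mathscr G$, the maps $B_i^w+u_i$ send $D$ into $D''$. Brouwer's theorem, applied to their composition, gives points $y_i\in D''$ with
$$y_{i+1}=B_i^w(y_i)+u_i,\qquad i\bmod K .$$
Put $z_i(u)=B_i^w(y_i)$. Let $\mathscr R(u)$ be the set on which (4.1) holds for $A_i=DB_i^w(y_i)$.

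By Lemmas 4.2 and 5.2, the set $E^w=\bigcup_uE_u$ has measure at least $c\ell^{-K}$. All the sets $E^w$ lie in the same box. By averaging, some $\theta$ belongs to $E^w$ for at least $c\ell^{-K}d^{sK}$ words $w$. Fix this $\theta$ and keep only these words.

For each of them we now have points $y_i^w\in D''$ such that
$$\|H_i(B_i^w(y_i^w))-y_{i+1}^w\|\le\sqrt n\,\rho, \tag{5.5}$$
and (4.1) holds for $A_i^w=DB_i^w(y_i^w)$. Lemma 4.3 supplies $\gamma_i^w$, $P_i^w$, $M_i^w$ and $M_i'^w$.

*Step 3. Selection of $W$.* For each word, choose an index in $\{0,\dots,K-1\}$ at which the partial sums of the $\gamma_i^w$ are maximal. At least a fraction $1/K$ of the words have the same index. Keep these words and rotate them so that this index becomes 0. Renumber the blocks, markers and all other data accordingly.

The sums $S_i^w=\gamma_0^w+\dots+\gamma_{i-1}^w$ then satisfy $S_0^w=S_K^w=0$ and
$$-\ell\min\{ai,\ b(K-i)\}\le S_i^w\le0. \tag{5.6}$$

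By the pigeonhole principle, there is a subfamily $W$ with these three properties:

- its words have the same first $J_+$ blocks and the same last $J_-$ blocks;
- the points $y_0^w$ are within $\Lambda^{-5}$ of one another;
- for each $i$, the matrices $M_i^w$ are within $1/(8C_1)$ of one another, and so are the $M_i'^w$.

The three requirements divide the words into at most $d^{s(J_-+J_+)}$, $C\Lambda^{5n}$ and $C$ classes, respectively. We can therefore arrange that
$$\#W\ge c\,\ell^{-K}\Lambda^{-5n}d^{s(K-J_--J_+)}.$$
By (5.4), $p^{-1}\log\#W>h_0$ for large $s$. In particular, $\#W\ge2$.

Let $\xi\in\Sigma_W$ have the word $w$ at positions $0,\dots,p-1$, and put $B_{\xi,i}=f^\ell_{\sigma^{i\ell}\xi}$. The sequences $\xi$ and $w^\infty$ agree on $[-J_-\ell,(K+J_+)\ell)$. By (2.3),
$$\|B_{\xi,i}-B_i^w\|+\|DB_{\xi,i}-DB_i^w\|\le\Lambda e^{-\mu\ell\min\{i+J_-,\,K-i+J_+\}}\le\Lambda^{-5}e^{S_i^w}. \tag{5.7}$$
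The last inequality follows from (5.3) with $t=i/K$, from (5.6), and from the definition of $J_\pm$.

*Step 4. Concatenation.* For $v\in C(\Sigma_W,(\mathbb R^n)^K)$, with $w$ determined by $\xi$ as above, put
$$Y_i(\xi)=y_i^w+e^{S_i^w}v_i(\xi)\quad(0\le i<K),\qquad Y_K(\xi)=Y_0(\sigma^p\xi).$$
Define
$$\mathcal F(v)_i(\xi)=e^{-S_{i+1}^w}M_i^w\big[Y_{i+1}(\xi)-H_i(B_{\xi,i}(Y_i(\xi)))\big],\qquad 0\le i<K.$$
The word $w$ is a locally constant function of $\xi$, so $\mathcal F$ is a $C^1$ map of this space into itself.

We have $e^{-S_{i+1}^w}\le\Lambda^K$ and $e^{S_i^w-S_{i+1}^w}=e^{-\gamma_i^w}\le\Lambda$. Using (5.5), (5.7) and the closeness of the points $y_0^w$, we obtain
$$\|\mathcal F(0)\|\le2\big(\sqrt n\,\Lambda^K\rho+2\Lambda^{-4}+\Lambda^{-5}\big)\le C\Lambda^{-4}. \tag{5.8}$$

The derivative in a direction $\dot v$, with $\dot v_K=\dot v_0\circ\sigma^p$, is
$$(D\mathcal F(v)\dot v)_i=M_i^w\dot v_{i+1}-M_i'^w\dot v_i-e^{-\gamma_i^w}P_i^w\big(DB_{\xi,i}(Y_i)-A_i^w\big)\dot v_i .$$
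Suppose that $\|v\|\le\Lambda^{-3}$. Since $S_i^w\le0$, we have $\|Y_i-y_i^w\|\le\Lambda^{-3}$. By (2.3) and (5.7), the last coefficient has norm at most $\Lambda(\Lambda^{-2}+\Lambda^{-5})\le2\Lambda^{-1}$.

Let $\mathcal T$ be the operator (4.2) formed with the matrices of one fixed word of $W$. For large $s$,
$$\|D\mathcal F(v)-\mathcal T\|\le\frac1{4C_1}+\frac2\Lambda\le\frac1{2C_1}. \tag{5.9}$$
By (5.8) and (5.9), the map $v\mapsto v-\mathcal T^{-1}\mathcal F(v)$ sends the ball $\|v\|\le\Lambda^{-3}$ into itself when $s$ is large, and it has Lipschitz constant at most $1/2$ there. Its fixed point is a zero of $\mathcal F$ at which $D\mathcal F$ is invertible.

The $M_i^w$ are invertible, so $Y_{i+1}=H_i(B_{\xi,i}(Y_i))$ for all $i$. Also $Y_0\in D$ for large $s$, because $y_0^w\in D''$. Thus $\phi=Y_0$ is a copy for $G_\theta$.

The factors $M_i^w$ and $e^{S_i^w}$ take finitely many values and are invertible. Removing them from $D\mathcal F$ shows that the system
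$$\dot Y_{i+1}-Q_iDB_{\xi,i}(Y_i)\dot Y_i=\varphi_i,\qquad \dot Y_K=\dot Y_0\circ\sigma^p,$$
has a unique continuous solution for every continuous $\varphi$. Taking $\varphi_i=0$ for $i<K-1$ gives the invertibility required in Definition 4.1.

The copy is therefore hyperbolic. Its entropy exceeds $h_0$, its words contain $\mathsf w$, and $G_\theta\in\mathscr V$. $\square$

**Corollary 5.1.** *Assume (C1) and (C2). Let $G=Ay+g(x,y)$, where $\|e^{At}\|\le Ne^{-\omega t}$ for $t\ge0$, and $g$ is bounded, of class $C^r$, and has Lipschitz constant $L_3$ in $y$. Suppose that*
$$NL_3<\omega+\mu .$$
*For every $\epsilon>0$, there is a neighborhood of $G$ in $\mathscr D^r$ in which an open and dense set of replicators has Devaney and Li–Yorke chaotic outputs, given by a hyperbolic copy of entropy greater than*
$$\Big(1-\frac{(NL_3-\omega)_+}{\mu}\Big)\log q-\epsilon .$$
*No lower bound on the coupling and no relation between $m$ and $n$ is required.*

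**Proof.** Let $\nu$ be the uniform Bernoulli measure. Gronwall's inequality gives $b_\nu(G)\le NL_3-\omega$. Choose $b<\mu$ slightly larger than $(NL_3-\omega)_+$, and any positive $a>a_\nu(G)$. Then (5.2) holds and $\kappa<b/\mu$. Apply Theorem 5.1. $\square$

**Corollary 5.2.** *Assume (C1) and (C2). Consider the $G\in\mathscr D^r$ with $\|D_yG(t,x_\xi(t),y)\|<\mu$ for all $t$, $\xi$ and $y\in D$. For every $\epsilon>0$, an open and dense set of them is separating and has a hyperbolic copy of entropy greater than $\log q-\epsilon$.*

**Proof.** Take the uniform Bernoulli measure and $a=b=\mu$. Then $\kappa=0$. $\square$

This class contains $\lambda G$ for every $G\in\mathscr D^r$ and all small $\lambda>0$. The vector field $G$ may have saddles, invariant tori or strange attractors. No copy can have entropy greater than $\log q$.

**Corollary 5.3.** *Assume (C1) and (C2). Consider the $G\in\mathscr D^r$ such that $\lim_j\beta_j(\xi)/j<\mu$ for at least one periodic sequence $\xi$. An open and dense set of them has Devaney and Li–Yorke chaotic outputs.*

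**Proof.** Apply Theorem 5.1 to the measure on the orbit of $\xi$, with $b=\mu$ and arbitrarily large $a$. $\square$

Thus the expansion rate needs to be checked along a single periodic input.

### 5.4 Replication of Devaney chaos for arbitrary generators

We now drop (C2) and (C3). Let $\Pi$ be the period map of (2.1), and let $X=\Pi(X)$ be an infinite compact set. Assume that $\Pi$ is Devaney chaotic on $X$ in the usual sense: periodic points are dense, and $X$ is the forward limit set of some point $x^*\in X$.

Let $G$ be $C^1$ and 1-periodic in $t$. Let $D$ be any nonempty compact set that the period maps $f_x$, $x\in X$, of the replicator send into itself. The next condition concerns periodic inputs only and involves no uniformity.

**(C4)** If $x\in X$ and $\Pi^kx=x$, then every nonempty compact subset of $D$ that $f_x^k$ maps onto itself contains a periodic point of $f_x^k$.

**Theorem 5.2.** *Under (C1) and (C4), the map $\widehat\Pi(x,y)=(\Pi x,f_x(y))$ is Devaney chaotic on a compact set $Z\subset X\times D$ that projects onto $X$. The outputs $y(t)$ of the solutions starting in $Z$ either are Devaney chaotic under the unit time shift, or are the integer shifts of one periodic function. The latter is impossible if $G(t,\cdot,y)$ is one-to-one for all $t$ and $y$.*

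**Proof.** We use the standard device of passing to an irreducible extension. Consider the compact sets $Z\subset X\times D$ that project onto $X$ and satisfy $\widehat\Pi(Z)\subset Z$. By compactness of the fibers and Zorn's lemma, there is a minimal one, $Z$. Minimality gives $\widehat\Pi(Z)=Z$.

The limit set of a point of $Z$ over $x^*$ projects onto $X$, so it equals $Z$. By (C4), $Z$ contains a periodic point over each periodic point of $X$. The closure of the periodic points of $Z$ is therefore invariant and projects onto $X$, so it also equals $Z$.

Transitivity and density of periodic points pass to the outputs, which form a continuous factor of $Z$. An infinite metric system with these two properties is sensitive [15], and a finite one is a single periodic orbit. If $G(t,\cdot,y)$ is one-to-one, then $y(t)$ and $y'(t)$ determine $x(t)$, so there are infinitely many outputs. $\square$

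Condition (C4) follows from $NL_3<\omega$, since the invariant set is then a single point.

It also holds for every triangular replicator $y_j'=G_j(t,x,y_1,\dots,y_j)$, with no stability assumption. Indeed, its period maps preserve the lexicographic order, so they fix the largest point of a compact invariant set. This covers the two replicators with a positive and a zero eigenvalue in Section 7.5 of [1], whenever they are driven by a time-periodic Devaney chaotic generator.

## 6 Discussion

Theorem 5.1 cannot hold for all replicators. The uncoupled equation $y'=-y^3$ has $b_\nu=0$, and zero is its only solution bounded on $\mathbb R$. Moreover, the copies we construct need not attract nearby solutions, so the theorem does not assert generalized synchronization.

Condition (5.2) limits how far a periodic response can first contract and then expand. Through (5.7), it ensures that the effect of neighboring words is not amplified beyond control. We do not know whether the condition can be removed.

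Our perturbations may depend on $t$, with the period chosen in (C2). We do not claim density within the narrower class of time-independent couplings, and we have not treated autonomous generators with variable return times.

## 7 Conclusion

For a generator with a horseshoe, uniform contraction and the lower bound on the coupling can be replaced, on an open and dense set of replicators, by dissipativity and the inequality $1/a+1/b>1/\mu$. The output then contains a hyperbolic conjugate copy of a sub-horseshoe with an explicit lower bound on its entropy, in every dimension and every class $C^r$. For an arbitrary Devaney chaotic generator, a condition on the responses to periodic inputs takes the place of contraction.
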